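\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\one}{\mathbf 1}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\title{The Tu--Deng and Cusick Problems in Every Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(n)$ be the sum of the digits of $n$ in base $q$. For $q=2$, the
conjectures of Tu--Deng and Cusick were proved in 2026, but Cusick's
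inequality does not carry over verbatim to any larger base. We determine what
replaces it. For all $q\ge2$ and $t\ge1$, the inequality
\[
  \Bigl\lfloor\frac{s(n+t)}{q-1}\Bigr\rfloor
  \ge\Bigl\lfloor\frac{s(n)}{q-1}\Bigr\rfloor
\]
holds on a set of density greater than $1/2$. This follows from a Tu--Deng
inequality modulo $q^k-1$. For every $q\ge3$ we also show that the infimum over
$t$ of the density of $\{n:s(n+t)\ge s(n)\}$ is exactly $(2q+1)/(q+1)^2$.
The proofs turn the marked deletion count of the binary case into a derivation
acting on deformed carry matrices.
\end{abstract}

\section{Introduction}

Fix an integer $q\ge2$, and write $s(n)$ for the sum of the base-$q$ digits of
$n$. For $t\ge1$ let
\[
  c_q(t)=\dens\{n\ge0:s(n+t)\ge s(n)\};
\]
this density exists by \cite{Besineau}. Cusick conjectured that $c_2(t)>1/2$
for all $t$ (see \cite{DKS}). Tu and Deng \cite{TuDeng} conjectured a stronger
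statement about addition modulo $2^k-1$. We solve both problems for an
arbitrary base.

\begin{theorem}[Tu--Deng inequality in base $q$]\label{thm:TD}
Let $q\ge2$, $k\ge1$, $N=q^k-1$ and $1\le t\le N-1$. Among the $q^k+1$ pairs
$(a,b)\in\{0,\ldots,N\}^2$ with $a+b\equiv t\pmod N$, at most half satisfy
\[
  s(a)+s(b)\le(q-1)(k-1).
\]
\end{theorem}

\begin{theorem}[Cusick inequality in base $q$]\label{thm:Cusick}
For all $q\ge2$ and $t\ge1$,
\[
 \dens\Bigl\{n:\Bigl\lfloor\frac{s(n+t)}{q-1}\Bigr\rfloor
   >\Bigl\lfloor\frac{s(n)}{q-1}\Bigr\rfloor\Bigr\}
 \le\frac12<
 \dens\Bigl\{n:\Bigl\lfloor\frac{s(n+t)}{q-1}\Bigr\rfloor
   \ge\Bigl\lfloor\frac{s(n)}{q-1}\Bigr\rfloor\Bigr\}.
\]
In particular, $c_q(t)>1/2$ whenever $q-1$ divides $t$.
\end{theorem}

\begin{theorem}[The optimal constant]\label{thm:sharp}
For every $q\ge3$,
\[
  \inf_{t\ge1}c_q(t)=\frac{2q+1}{(q+1)^2}.
\]
Moreover, if $m$ is an integer with $2\le m\le(2q-1)/3$, then the infimum over
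$t\equiv1-m\pmod{q-1}$ is $1-\bigl(q/(q+1)\bigr)^m$.
\end{theorem}

For $q=2$, the first two theorems are the original conjectures. Almost-all
versions were obtained in \cite{DKS,SW}. Cheng \cite{Cheng} proved Cusick's
conjecture by counting marked deletions in subsequence ideals, building on the
stopped walks of Tar\l owski \cite{Tarlowski}. Liu, Luo and Xie \cite{LLX}
then proved the Tu--Deng conjecture; see also \cite{Cusick}, and
\cite{ChengEquality} for the equality cases.

Less is known for $q\ge3$. The inequality $c_q(t)>1/2$ for all $t$
characterizes base two \cite{BaseTwo}; for instance $c_q(q-2)=2/q$, which is at
most $1/2$ once $q\ge4$. Hosten, Janvresse and de la Rue \cite{HJR} proved, in
every base, that $s(n+t)-s(n)$ is asymptotically a centered Gaussian of
unbounded variance as the number of blocks of $t$ grows. Hence the constant
$1/2$ in Theorem~\ref{thm:Cusick} cannot be improved. To our knowledge, none of
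the three theorems was known for any $q\ge3$. Theorem~\ref{thm:Cusick} implies
that the number of carries in $n+t$ has a median at the floor or the ceiling of
its mean $s(t)/(q-1)$. For sums of independent Bernoulli variables this
property is due to Jogdeo and Samuels \cite{JS}.

We take our plan from \cite{LLX}. There the enumerator of cyclic carries is
written as $1+(X+Y-1)J$ plus an exceptional monomial, and Cheng's marked
deletion count is used to compare two diagonals of $J$. In base $q$ a digit
changes the digit sum by a variable amount, and the subsequence model behind
$J$ is no longer available. We proceed in three steps. First, we deform the
carry matrices by a parameter $\lambda$, so that the factorization survives.
Next, we replace marked deletion by a derivation, and prove its positivity from
a matrix identity. This makes a weighted tail monotone in $\lambda$ and gives
Theorems~\ref{thm:TD} and~\ref{thm:Cusick}. Last, we tune the derivation until
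it annihilates the extremal distribution, which gives Theorem~\ref{thm:sharp}.

\section{Deformed carry matrices}

Throughout, $r=q-1$ and $\lambda>0$. For $n\in\mathbb Z$ put
\[
  [n]=\frac{\sinh n\lambda}{\sinh\lambda},
\]
with the limiting value $n$ at $\lambda=0$. Since $z\coth z$ increases for
$z>0$, the ratio $[j]/[n]$ is nonincreasing in $\lambda$ for $0\le j\le n$. A
sequence $(S_j)_{j\in\mathbb Z}$ is \emph{harmonic} if
$S_{j+1}+S_{j-1}=[2]S_j$. It is then a combination of $e^{j\lambda}$ and
$e^{-j\lambda}$, and is determined by any two of its values. In particular,
\begin{equation}\label{eq:interp}
  S_j=\frac{[n-j]S_0+[j]S_n}{[n]}\qquad(n\ge1).
\end{equation}

We work with Laurent polynomials $F=\sum_nF_ny^n$ whose coefficients are smooth
functions of $\lambda$. Put
\[
  \Lambda=y+y^{-1}-[2].
\]
Write $F\ge0$ if all coefficients of $F$ are nonnegative, and $F\succeq0$ if
$F=\Lambda P$ with $P\ge0$. For matrices both relations are meant entrywise.
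Direct multiplication gives
\begin{equation}\label{eq:Lambda-r}
  \Lambda_r:=y^r+y^{-r}-2\cosh r\lambda
  =\Lambda\sum_{|n|<r}[r-|n|]\,y^n\succeq0.
\end{equation}

For $j\in\mathbb Z$ define a row vector $T_j$ and scalars $\mu_j,\nu_j,V_j$ by
\[
  T_j=\frac{\bigl([q-j]y^{-j},\ [j]y^{q-j}\bigr)}{[q]},\qquad
  \mu_j=\frac{[r-j]}{[r]}y^{-j},\qquad
  \nu_j=\frac{[j]}{[r]}y^{r-j},\qquad V_j=\mu_j+\nu_j.
\]
The sequences $y^jT_j$ and $y^jV_j$ are harmonic, and
\[
  T_0=(1,0),\qquad T_q=(0,1),\qquad V_0=V_r=1.
\]
For a digit $0\le d\le r$, put
\[
  M_d=\col{T_d}{T_{d+1}}\ge0,\qquad
  \sigma_d=\frac{\mu_dy^r+\nu_dy^{-r}}{[q]}\ge0.
\]
Rows and columns are indexed by $0,1$. At $\lambda=0$ the $M_d$ are the usual
transfer matrices of the digit sum; compare \cite{Besineau,MS}. By
\eqref{eq:interp},
\begin{equation}\label{eq:mixture}
  M_d=\mu_dM_0+\nu_dM_r,\qquad \sigma_d=\mu_d\sigma_0+\nu_d\sigma_r.
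\end{equation}

\begin{lemma}\label{lem:roots}
We have $\tr M_d=V_d+\sigma_d$. At $y=e^{\pm\lambda}$, with $\one=(1,1)^T$,
\[
  M_d\one=\one,\qquad V_d=1,\qquad \sigma_d=y^{r-2d}/[q].
\]
\end{lemma}

\begin{proof}
The trace formula is clear for $d=0,r$, and \eqref{eq:mixture} extends it to
all $d$. At $y=e^{\pm\lambda}$ the sequences $y^j$ and $y^{-j}$ are harmonic.
Apply \eqref{eq:interp} to $y^j$ with $n=q$ and with $n=r$, and to $y^{-j}$
with $n=r$.
\end{proof}

Let $\Pi_0=\operatorname{diag}(1,0)$, $\Pi_1=\operatorname{diag}(0,1)$ and
\[
  E=\col{E_0}{E_1}=\col{T_r-T_0}{T_1-T_q}
   =\frac1{[q]}\begin{pmatrix}y^{-r}&[r]y\\ {[r]}y^{-1}&y^r\end{pmatrix}-I.
\]

\begin{lemma}\label{lem:intertwine}
For every digit $d$ there is a matrix $\widetilde M_d\ge0$, whose $(0,0)$ entry
is a positive multiple of $y^{-d}$, such that $EM_d=\widetilde M_dE$. Moreover,
\begin{equation}\label{eq:source}
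  E(M_d-\sigma_dI)=\frac{\Lambda_r}{[q]}(\mu_d\Pi_0+\nu_d\Pi_1)\succeq0.
\end{equation}
\end{lemma}

\begin{proof}
Since $M_0=I+\Pi_1E$ and $M_r=I+\Pi_0E$, we may take
\[
  \widetilde M_d=\mu_d(I+E\Pi_1)+\nu_d(I+E\Pi_0).
\]
This matrix is nonnegative because $E+I\ge0$. Its $(0,0)$ entry is
$\mu_d+\nu_dy^{-r}/[q]$.

The identities $[r]^2-1=[q][r-1]$ and $[q]-[r-1]=2\cosh r\lambda$ give
$\det E=-\Lambda_r/[q]$. By inspection,
\[
  M_0-\sigma_0I=-\adj(E)\Pi_0,\qquad M_r-\sigma_rI=-\adj(E)\Pi_1.
\]
This proves \eqref{eq:source} for $d=0,r$, and \eqref{eq:mixture} gives the
general case.
\end{proof}

\section{Cyclic addition in base $q$}

Let $N=q^k-1$ and $1\le t\le N-1$. Write $t_1,\ldots,t_k$ for the digits of
$t$, starting with the least significant one, and set
\[
  C_t=\tr(M_{t_1}\cdots M_{t_k}),\qquad
  \Sigma_t=\sigma_{t_1}\cdots\sigma_{t_k}.
\]

\begin{proposition}\label{prop:count}
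There are $q^k+1$ pairs $(a,b)\in\{0,\ldots,N\}^2$ with $a+b\equiv t\pmod N$.
At $\lambda=0$, summing over these pairs,
\[
  q^kC_t=\sum_{(a,b)}y^{rk-s(a)-s(b)}.
\]
\end{proposition}

\begin{proof}
The sum $a+b$ is $t$ or $t+N$, so there are $(t+1)+(N-t+1)$ pairs. Put
$A=N-a$, so that $s(A)=rk-s(a)$. The congruence says that
\[
  A+t+c_0=b+c_0q^k
\]
for a unique $c_0\in\{0,1\}$. Thus the pairs correspond bijectively to the
solutions of
\[
  A_i+t_i+c_{i-1}=b_i+qc_i\quad(1\le i\le k),\qquad c_k=c_0,
\]
in digits $A_i,b_i$ and carries $c_i\in\{0,1\}$. Let $j=t_i+c_{i-1}$. There are
$q-j$ digits $A_i$ with $c_i=0$, and for them $A_i-b_i=-j$. The other $j$
digits give $c_i=1$ and $A_i-b_i=q-j$. These two cases are enumerated by the
entries of $qT_j$ at $\lambda=0$.
\end{proof}

\begin{lemma}\label{lem:factor}
There is a Laurent polynomial $J_t$ such that
\[
  C_t=1+\Lambda J_t+\Sigma_t.
\]
Furthermore, $C_t(e^\lambda)\le1+e^{-2\lambda}$.
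\end{lemma}

\begin{proof}
At $y=e^{\pm\lambda}$, Lemma~\ref{lem:roots} shows that the $M_d$ have the
common fixed vector $\one$ and second eigenvalue $\sigma_d$. They are
simultaneously triangular, so $C_t=1+\Sigma_t$ at both roots of $\Lambda$.
Since $[q]\ge e^{r\lambda}$, we also have
$\Sigma_t(e^\lambda)\le e^{-2s(t)\lambda}$.
\end{proof}

\section{Marked deletion as a derivation}

For a function $\eps$ of $\lambda$, define
\begin{equation}\label{eq:delta}
  \delta_\eps=(1-\eps\beta)\,y\frac{\partial}{\partial y}
     +(\beta-\eps)\frac{\partial}{\partial\lambda},
  \qquad
  \beta=\frac{\cosh r\lambda-y^{-r}}{\sinh r\lambda}.
\end{equation}
To see where this operator comes from, take $q=2$, $X=y/[2]$ and
$Y=y^{-1}/[2]$. Then $\Lambda=[2](X+Y-1)$ and
$\delta_0=2Y\bigl(X\partial_X+(Y-1)\partial_Y\bigr)$. For
$J=\sum j_{a,b}X^aY^b$ this gives
\[
  \delta_0\bigl((X+Y-1)J\bigr)
  =2(X+Y-1)\sum_{a\ge0,\ b\ge1}\bigl((a+b)j_{a,b-1}-b\,j_{a,b}\bigr)X^aY^b.
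\]
The coefficients on the right are the defects in the marked deletion inequality
of \cite{LLX}. The analogue of that inequality in base $q$ is therefore
$\delta_0(\Lambda J_t)\succeq0$.

We shall use $\eps=0$ and $\eps=\eps_*$, where
\[
  \eps_*=\frac{\sum_{l=1}^r[l]\sinh((r-l)\lambda)}
              {\sum_{l=1}^r[l]\cosh((r-l)\lambda)}\in[0,1).
\]

\begin{lemma}\label{lem:local}
Let $0\le\eps\le\eps_*$. For $0\le j\le q$,
\begin{equation}\label{eq:local}
  \delta_\eps T_j=y^{-j}\bigl(\alpha_jE_0+\tilde\alpha_j\,yE_1\bigr),
\end{equation}
where $\alpha_j,\tilde\alpha_j\ge0$ do not depend on $y$. We have $\alpha_j>0$
for $0<j<q$, and $\tilde\alpha_r=0$ if $\eps=\eps_*$. Moreover,
$\delta_\eps V_j\succeq0$ for $0\le j\le r$.
\end{lemma}

\begin{proof}
For a harmonic sequence $S$, put
$S^\sharp_j=(S_{j+1}-S_{j-1})/(2\sinh\lambda)$. Checking on $e^{\pm j\lambda}$,
we see that $S^{\sharp\sharp}=S$ and
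\[
  S_{j-r}=S_j\cosh r\lambda-S_j^\sharp\sinh r\lambda.
\]
Hence the harmonic sequence $D_j=y^{-r}S_j-S_{j-r}$ satisfies
\[
  D=(S^\sharp-\beta S)\sinh r\lambda,\qquad
  D^\sharp=(S-\beta S^\sharp)\sinh r\lambda.
\]
Let $U$ be $T$ or $V$, and take $S_j=y^jU_j$ and $R_j=y^j\delta_\eps U_j$.
Applying $\delta_\eps$ to $[2]U_j=yU_{j+1}+y^{-1}U_{j-1}$ yields
\begin{align}
  [2]R_j-R_{j+1}-R_{j-1}
  &=2\sinh\lambda\,\bigl((1-\eps\beta)S_j^\sharp-(\beta-\eps)S_j\bigr)\notag\\
  &=\frac2{[r]}\bigl(D_j+\eps D_j^\sharp\bigr).\label{eq:poisson}
\end{align}
Here $D_j=y^{j-r}(U_j-U_{j-r})$. For $U=T$ we have $D_r=E_0$ and $D_q=-yE_1$.
For $U=V$ we have $D_r=0$ and $D_0=\Lambda_r$. In the two cases, therefore,
\[
  D_j=[q-j]E_0+[r-j]\,yE_1
  \qquad\text{and}\qquad
  D_j=[r-j]\,\Lambda_r/[r].
\]
The map $D\mapsto D+\eps D^\sharp$ sends $[n-j]$ to $\phi(n-j)/\sinh\lambda$,
where
\[
  \phi(n)=\sinh n\lambda-\eps\cosh n\lambda
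\]
is strictly increasing in $n$.

We have $R_0=R_n=0$, with $n=q$ for $U=T$ and $n=r$ for $U=V$. The Green
function of \eqref{eq:poisson} with these boundary values is
\[
  G_n(j,l)=\frac{[\min(j,l)]\,[n-\max(j,l)]}{[n]}.
\]
This gives \eqref{eq:local}, with
\[
  \alpha_j=\frac2{\sinh r\lambda}\sum_{l=1}^rG_q(j,l)\phi(q-l),\qquad
  \tilde\alpha_j=\frac2{\sinh r\lambda}\sum_{l=1}^rG_q(j,l)\phi(r-l),
\]
and it gives
\[
  \delta_\eps V_j=\frac{2y^{-j}\Lambda_r}{[r]\sinh r\lambda}
     \sum_{l=1}^rG_r(j,l)\phi(r-l).
\]

The hypothesis $\eps\le\eps_*$ says that $\sum_{l=1}^r[l]\phi(r-l)\ge0$. The
positive terms of this sum precede the negative ones, so all its partial sums
are nonnegative. Also $G_n(j,l)/[l]$ is nonnegative and nonincreasing for
$1\le l\le r$. Summation by parts gives
\[
  \sum_{l=1}^rG_n(j,l)\phi(r-l)\ge0\qquad(n=q,r).
\]
Thus $\tilde\alpha_j\ge0$ and $\delta_\eps V_j\succeq0$. Since $\phi$ increases,
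$\alpha_j\ge\tilde\alpha_j$, strictly for $0<j<q$. Finally
$G_q(r,l)=[l]/[q]$, so $\tilde\alpha_r=0$ when $\eps=\eps_*$.
\end{proof}

In matrix form, the lemma says that
\begin{equation}\label{eq:Gamma}
  \delta_\eps M_d=\Gamma_dE,\qquad\Gamma_d\ge0.
\end{equation}
If $d\ge1$, the $(0,0)$ entry of $\Gamma_d$ is a positive multiple of $y^{-d}$.

\begin{proposition}\label{prop:deletion}
We have $\delta_0(\Lambda J_t)=\Lambda P$ with $P\ge0$. If exactly $z$ of the
$k$ digits of $t$ are zero and $s(t)<rz$, then the constant term $P_0$ is
positive.
\end{proposition}

\begin{proof}
Fix a position $i$, and let $e_1,\ldots,e_{k-1}$ be the other digits, read
cyclically from position $i+1$. Put $W=M_{e_1}\cdots M_{e_{k-1}}$ and
$\omega=\sigma_{e_1}\cdots\sigma_{e_{k-1}}$. Expand
$\delta_0(\Lambda J_t)=\delta_0(C_t-\Sigma_t)$ by the product rule. By
Lemma~\ref{lem:roots} and \eqref{eq:Gamma}, position $i$ contributes
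\begin{equation}\label{eq:position}
  \tr\bigl((\delta_0M_{t_i})W\bigr)-\omega\,\delta_0\sigma_{t_i}
  =\tr\bigl(\Gamma_{t_i}E(W-\omega I)\bigr)+\omega\,\delta_0V_{t_i}.
\end{equation}
Telescoping and using Lemma~\ref{lem:intertwine}, we find
\begin{equation}\label{eq:telescope}
  E(W-\omega I)=\frac{\Lambda_r}{[q]}\sum_{j=1}^{k-1}
  \widetilde M_{e_1}\cdots\widetilde M_{e_{j-1}}
  (\mu_{e_j}\Pi_0+\nu_{e_j}\Pi_1)\,
  \sigma_{e_{j+1}}\cdots\sigma_{e_{k-1}}\succeq0.
\end{equation}
Both terms on the right of \eqref{eq:position} are therefore $\succeq0$.

Suppose that $s(t)<rz$, and let $l=\lfloor s(t)/r\rfloor<z$. Choose $i$ with
$t_i\ge1$. Choose $j$ such that $e_j<r$ and exactly $l$ of the digits
$e_{j+1},\ldots,e_{k-1}$ are less than $r$. Take the $(0,0)$ entry of
$\Gamma_{t_i}$ and of every matrix in the $j$th term of \eqref{eq:telescope}.
From each factor $\sigma_e$ take the monomial $y^{r-e}$ if $e<r$, and $y^{-r}$
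if $e=r$. We obtain a positive multiple of $y^{rl-s(t)}\Lambda_r$. Since
$|rl-s(t)|<r$, it contributes positively to $P_0$ by \eqref{eq:Lambda-r}.
\end{proof}

\section{The half-line bound}

For a function $g$ on $\mathbb Z$, write $\langle F,g\rangle=\sum_nF_ng(n)$.
Put $n^+=\max(n,0)$ and
\[
  \psi_0(n)=\min(n^+,r)/r.
\]

\begin{proposition}\label{prop:half}
At $\lambda=0$ we have $\langle C_t,\psi_0\rangle<\frac12+q^{-k}$.
\end{proposition}

\begin{proof}
Let $g(n)=\sinh(n^+\lambda)$. For any Laurent polynomials $P$ and $F$,
\[
  \langle\Lambda P,g\rangle=P_0\sinh\lambda,\qquad
  \langle\delta_0F,g\rangle
  =\sum_n\Bigl(F_n\,n\,g(n)+\frac{dF_n}{d\lambda}\,\psi_\lambda(n)\Bigr),
\]
where
\[
  \psi_\lambda(n)=\frac{g(n)\cosh r\lambda-g(n-r)}{\sinh r\lambda}
  =\begin{cases}
     0,&n\le0,\\
     \cosh n\lambda-[(r-n)^+]/[r],&n>0.
   \end{cases}
\]
This function tends to $\psi_0$ as $\lambda\to0$. It satisfies
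\[
  \partial_\lambda\psi_\lambda(n)\ge n\,g(n),\qquad
  \psi_\lambda(n)\le\cosh n\lambda.
\]
The coefficients of $C_t$ are nonnegative, and those of $\Sigma_t$ are
nonincreasing in $\lambda$. Therefore
\[
  \frac d{d\lambda}\langle C_t,\psi_\lambda\rangle
  \ge\langle\delta_0C_t,g\rangle,\qquad
  \frac d{d\lambda}\sum_{n>0}(\Sigma_t)_n\cosh n\lambda
  \le\langle\delta_0\Sigma_t,g\rangle.
\]
With $P$ as in Proposition~\ref{prop:deletion}, the function
\[
  h(\lambda)=\langle C_t,\psi_\lambda\rangle
     -\sum_{n>0}(\Sigma_t)_n\cosh n\lambda
\]
thus satisfies $h'\ge P_0\sinh\lambda\ge0$. By Lemma~\ref{lem:factor},
\[
  h(\lambda)\le\frac{1+e^{-2\lambda}}2\,C_t(e^\lambda)
  \le\frac{(1+e^{-2\lambda})^2}2.
\]
Letting $\lambda\to\infty$ gives $h(0)\le1/2$.

At $\lambda=0$ the coefficients of $\Sigma_t$ sum to $q^{-k}$, and its lowest
exponent is $rz-s(t)$. If this exponent is at most $0$, then
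$\sum_{n>0}(\Sigma_t)_n<q^{-k}$. Otherwise $P_0>0$, so $h(0)<1/2$. In both
cases the asserted strict inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TD}]
We have $\psi_0\ge0$, and $\psi_0(n)=1$ for $n\ge r$. By
Propositions~\ref{prop:count} and~\ref{prop:half}, the number of pairs in
question is an integer less than $q^k/2+1$. It is therefore at most
$(q^k+1)/2$.
\end{proof}

For $t\ge1$ put $L_t(n)=s(n)-s(n+t)$. Then
\begin{equation}\label{eq:carries}
  L_t(n)=r\cdot\#\{\text{carries in }n+t\}-s(t).
\end{equation}
Each level set $\{n:L_t(n)=l\}$ is a union of residue classes modulo some power
of $q$. Denote its density by $\pi_t(l)$. These densities sum to $1$ and vanish
for $l<-s(t)$.

\begin{proof}[Proof of Theorem~\ref{thm:Cusick}]
Since $s(n)\equiv n\pmod r$ and $\gcd(q,r)=1$, the residue of $s(n)$ modulo $r$
is equidistributed on each level set of $L_t$. The two densities in the theorem
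are therefore
\[
  \sum_l\pi_t(l)\psi_0(-l)\qquad\text{and}\qquad
  \sum_l\pi_t(l)\bigl(1-\psi_0(l)\bigr).
\]
Only terms with $-s(t)\le l<r$ occur.

Fix $t$ and let $k$ be large. In the proof of Proposition~\ref{prop:count}, the
solutions with $c_0=0$ are given by $0\le A\le N-t$, and have exponent
$L_t(A)$. The solutions with $c_0=1$ have $A\ge N-t$ and $b\le t$, so their
exponents tend to infinity with $k$. So do the values $L_t(A)$ for
$N-t<A\le N$. Hence, for large $k$, the coefficient of $y^l$ in $C_t$ at
$\lambda=0$ equals $\pi_t(l)$ for all $l<r$.

The second density is thus $1+q^{-k}-\langle C_t,\psi_0\rangle$, which exceeds
$1/2$. The substitution $(a,b)\mapsto(N-a,N-b)$ shows that
$C_{N-t}(y)=C_t(1/y)$ at $\lambda=0$. So the first density is
$\langle C_{N-t},\psi_0\rangle<1/2+q^{-k}$, and we let $k\to\infty$. If
$r\mid t$, then $r\mid L_t(n)$ and the floors may be removed.
\end{proof}

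\begin{corollary}
Let $p$ be a prime and $m\ge1$. The product $(n+1)(n+2)\cdots(n+m(p-1))$ is
divisible by $p^m$ on a set of density at least $1/2$, and by $p^{m+1}$ on a
set of density less than $1/2$.
\end{corollary}

\begin{proof}
Take $q=p$ and $t=m(p-1)$. By Legendre's formula, the $p$-adic valuation of the
product is $m+L_t(n)/(p-1)$.
\end{proof}

\section{The optimal constant}

From now on $q\ge3$ and $\delta_*=\delta_{\eps_*}$. Fix $2\le m\le q$ and a
positive integer $t\equiv1-m\pmod r$, with digits $t_1,\ldots,t_k$ and
$t_k\ge1$. As in the binary case \cite{DKS,Tarlowski,Cheng}, we first divide
out the law of $L_1$. Put
\[
  v=\col{y([q]-y^r)/[r]}{1},\qquad f=T_0M_{t_1}\cdots M_{t_k}v.
\]

\begin{lemma}\label{lem:f}
The polynomial $f$ is nonnegative, has all its exponents in $m+r\mathbb Z$, and
satisfies $f(e^{\pm\lambda})=1$ and $\delta_*f\succeq0$. At $\lambda=0$,
\begin{equation}\label{eq:target}
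  1-c_q(t)=\sum_{n\le m}f_nq^{(n-m)/r}+\sum_{n>m}f_n.
\end{equation}
\end{lemma}

\begin{proof}
We have $T_1v=T_qv=1$, so harmonic interpolation gives $T_jv=V_{j-1}$. Hence
\begin{equation}\label{eq:f}
  f=T_0M_{t_1}\cdots M_{t_{k-1}}\col{V_{t_k-1}}{V_{t_k}}.
\end{equation}
It follows that $f\ge0$ and $f(e^{\pm\lambda})=1$, and that all exponents are
congruent to $1-s(t)\equiv m$ modulo $r$. A direct computation gives
$Ev=(y\Lambda_r/[r],0)^T\succeq0$. By Lemma~\ref{lem:intertwine},
$EM_{t_{i+1}}\cdots M_{t_k}v\succeq0$ for every $i$. Applying the product rule
to \eqref{eq:f}, and using Lemma~\ref{lem:local} and \eqref{eq:Gamma}, we get
$\delta_*f\succeq0$.

Now let $\lambda=0$. The law of $L_1$ is that of $rG-1$, where
$\mathbb P(G\ge j)=q^{-j}$ for $j\ge0$. Its generating function is
$\gamma=ry^{-1}/(q-y^r)$. After position $k$ only the carry remains to be
added, so
\[
  \sum_l\pi_t(l)y^l=T_0M_{t_1}\cdots M_{t_k}\col1\gamma=\gamma f.
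\]
For $n=m-rj$, the inequality $n+rG-1>0$ is equivalent to $G\ge j$, because
$1\le m-1\le r$. This proves \eqref{eq:target}.
\end{proof}

We next find the integral curves of $\delta_*$. Put
\[
  x=\frac{qy^{-r}}{[q]},\qquad \rho(x)=x(q-x)^r,\qquad
  \kappa=\frac{q^q[r]^r}{[q]^q}.
\]
The function $\rho$ increases on $(0,1)$ and decreases on $(1,q)$. Let $x_\pm$
be the values of $x$ at $y_\pm=e^{\pm\lambda}$. Then $0<x_+<1<x_-<q$. Both tend
to $1$ as $\lambda\to0$, while $x_+\to0$ and $x_-\to q$ as $\lambda\to\infty$.

\begin{lemma}\label{lem:curves}
We have $\rho(x_\pm)=\kappa$ and $d\kappa/d\lambda<0$. Moreover
$\delta_*(\kappa/\rho(x))=0$, and $\beta-\eps_*$ is the product of $1-x$ and a
positive function of $\lambda$.
\end{lemma}

\begin{proof}
The function $\xi=[r]y/([q]-y^{-r})$ is the solution of $E_0(\xi,1)^T=0$, and
$\xi^r=\kappa/\rho(x)$. At $y_\pm$ we have $E_0\one=0$, so $\xi=1$. Hence
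$\kappa=\rho(x_\pm)$, and $d\kappa/d\lambda<0$ because $dx_+/d\lambda<0$.

Lemma~\ref{lem:local} gives $\delta_*E_0=\delta_*T_r=\alpha_ry^{-r}E_0$.
Applying $\delta_*$ to $E_0(\xi,1)^T=0$, we obtain $\delta_*\xi=0$. Thus
\[
  \frac{\rho'(x)}{\rho(x)}\,\delta_*x
  =(\beta-\eps_*)\frac{d\log\kappa}{d\lambda}.
\]
Since $\rho'(1)=0$, the function $\beta-\eps_*$ vanishes at $x=1$. It is affine
in $x$ with negative slope.
\end{proof}

Define a third curve $x_0\in(0,x_+)$ by
\[
  \rho(x_0)=\kappa\,\rho(1/q)/\rho(1),
\]
and let $y_0>y_+$ be the corresponding value of $y$. As $\lambda\to0$ we have
$x_0\to1/q$ and $y_0\to q^{1/r}$. A dot will denote differentiation with respect
to $\tau=-q^{-1}\log\kappa$, which increases with $\lambda$. For
$i\in\{0,+,-\}$ put $u_i=1/(1-x_i)$. Since $\rho(x_i)/\kappa$ is constant,
\begin{equation}\label{eq:flow}
  \dot x_i=-\frac{x_i(q-x_i)}{1-x_i}=-(x_i-r+ru_i).
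\end{equation}

Split $f=f^{\le}+f^{>}$ according to whether the exponent is at most $m$ or
greater than $m$. Define
\[
  H=f^{\le}(y_0)+w_+f^{>}(y_+)+w_-f^{>}(y_-),\qquad
  w_\pm=\Bigl(\frac{y_0}{y_\pm}\Bigr)^m
  \frac{|1-x_\pm|}{1-x_0}\cdot\frac{x_\mp-x_0}{x_--x_+}.
\]

\begin{lemma}\label{lem:ends}
We have
\[
  \lim_{\lambda\to0}H=q^{m/r}\bigl(1-c_q(t)\bigr),\qquad
  \limsup_{\lambda\to\infty}H\le q^{m/r}\Bigl(\frac q{q+1}\Bigr)^m.
\]
\end{lemma}

\begin{proof}
As $\lambda\to0$ we have $w_++w_-\to q^{m/r}$, because
$|1-x_+|+|1-x_-|=x_--x_+$. The first assertion follows from \eqref{eq:target}.

Since $y_0>y_+>y_-$,
\[
  f^{\le}(y_0)\le(y_0/y_+)^mf^{\le}(y_+),\qquad
  f^{>}(y_-)\le(y_-/y_+)^mf^{>}(y_+).
\]
As $\lambda\to\infty$, both $x_0$ and $x_+$ tend to $0$, and $x_-\to q$. Using
$f(y_+)=1$, we get $H\le(y_0/y_+)^m(1+o(1))$. Finally,
\[
  \Bigl(\frac{y_0}{y_+}\Bigr)^r=\frac{x_+}{x_0}\longrightarrow
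  \frac{\rho(1)}{\rho(1/q)}=q\Bigl(\frac q{q+1}\Bigr)^r.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Hdot}
Put $\Xi=r(u_0+u_++u_-)+1-r-m$. Then
\begin{equation}\label{eq:Hdot}
  \dot H\ge2\,\Xi\,y_0^m\,
  \frac{(x_+-x_0)(x_--x_0)}{(1-x_0)^2(x_--x_+)}
  \sum_{n>m}f_n\sinh((n-m)\lambda).
\end{equation}
\end{proposition}

\begin{proof}
The polynomial $\delta_*f$ has its exponents in $m+r\mathbb Z$ and vanishes at
$y_\pm$. Hence $\delta_*f=\Lambda_rP$, where $P$ has its exponents in the same
class. For $n$ in this class, the coefficient of $y^n$ in $\delta_*f/\Lambda$ is
$[r]P_n$ by \eqref{eq:Lambda-r}. So $P\ge0$ by Lemma~\ref{lem:f}.

Let $P^{<}$ be the part of $P$ with exponents less than $m$. In the identity
\[
  \delta_*f^{\le}-\Lambda_rP^{<}=\Lambda_r(P-P^{<})-\delta_*f^{>},
\]
the exponents on the left are at most $m$, and those on the right are at least
$m-r$. After division by $y^m$, both sides are therefore affine in $x$, and
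their second divided difference at $x_0,x_+,x_-$ is zero. Now $\Lambda_rP^{<}$
vanishes at $y_\pm$ and is nonnegative at $y_0$. It follows that
\[
  \sum_i\frac{y_i^{-m}(\delta_*f^{\le})(y_i)}{\prod_{j\ne i}(x_i-x_j)}\ge0.
\]
By Lemma~\ref{lem:curves}, on the $i$th curve $\delta_*$ acts as
$(1-x_i)\,d/d\tau$, up to a positive factor independent of $i$. Thus
\[
  \sum_iK_i\,\frac d{d\tau}f^{\le}(y_i)\ge0,\qquad
  K_i=\frac{(1-x_i)\,x_i^{m/r}}{\prod_{j\ne i}(x_i-x_j)}.
\]
Here $K_0>0$ and $w_\pm=-K_\pm/K_0$. As $f^{\le}(y_\pm)=1-f^{>}(y_\pm)$, we
conclude that
\begin{equation}\label{eq:Hdot0}
  \dot H\ge\dot w_+f^{>}(y_+)+\dot w_-f^{>}(y_-).
\end{equation}

By \eqref{eq:flow}, the logarithmic derivatives of $1-x_i$, $x_i$ and $x_i-x_j$
are, respectively,
\[
  (u_i-1)(ru_i+1),\qquad-(ru_i+1),\qquad-(1+ru_iu_j).
\]
Combining them gives $\dot K_i/K_i=\Xi u_i+1-m/r$. Hence
\[
  \dot w_\pm=\Xi\,(u_\pm-u_0)\,w_\pm
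  =\pm\,\Xi\Bigl(\frac{y_0}{y_\pm}\Bigr)^m
   \frac{(x_+-x_0)(x_--x_0)}{(1-x_0)^2(x_--x_+)}.
\]
Substituting this in \eqref{eq:Hdot0} proves \eqref{eq:Hdot}.
\end{proof}

\begin{corollary}\label{cor:lower}
If $2\le m\le(2q-1)/3$, then $c_q(t)\ge1-\bigl(q/(q+1)\bigr)^m$.
\end{corollary}

\begin{proof}
Put $U=u_++u_-$ and $\theta=2(r-1)/(3r)\in(0,1)$. The expansion
\[
  \log\frac{\rho(1+e)}{\rho(1)}=-\frac q{2r}\bigl(e^2-\theta e^3+O(e^4)\bigr)
\]
gives $x_\mp-1=\pm\eta+\theta\eta^2/2+O(\eta^3)$, for some $\eta>0$ tending to
$0$ with $\lambda$. Hence $U\to\theta$ as $\lambda\to0$. By \eqref{eq:flow},
$\dot u_i=-ru_i^3+(r-1)u_i^2+u_i$. As $u_+u_-<0$, this gives
\[
  \dot U=3r\,|u_+u_-|\,(\theta-U)+U(1-U)(1+rU).
\]
The right side is positive whenever $0\le U\le\theta$, so $U\ge\theta$ for all
$\lambda$. Since $u_0>1$,
\[
  \Xi>r\theta+1-m=\frac{2q-1}3-m\ge0.
\]
Thus $H$ is nondecreasing, and Lemma~\ref{lem:ends} gives the bound.
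\end{proof}

\section{Base three and the extremal examples}

Corollary~\ref{cor:lower} covers $m=2$ for $q\ge4$. For $q=3$ the factor $\Xi$
changes sign, and we integrate \eqref{eq:Hdot} instead. In the next two
statements $q=3$ and $m=2$.

\begin{lemma}\label{lem:decay}
The function $Z=[2]^3\sum_{n>2}f_n[n-2]$ is nonincreasing in $\lambda$.
\end{lemma}

\begin{proof}
Put $X=y/[2]$ and $Y=y^{-1}/[2]$. Then
\[
  T_1=\frac{(Y,X^2)}{1-XY},\qquad T_2=\frac{(Y^2,X)}{1-XY},\qquad V_1=X+Y,
\]
and
\[
  T_1\one-1=(X+Y-1)\frac{1+X}{1-XY},\qquad
  T_2\one-1=(X+Y-1)\frac{1+Y}{1-XY}.
\]
Telescoping in \eqref{eq:f} gives $f=1+(X+Y-1)Q$, where $Q$ is a power series
in $X,Y$ with nonnegative coefficients. Since $X+Y-1=\Lambda/[2]$, the sum
$\sum_{n>2}f_n[n-2]$ is the coefficient of $y^2$ in $Q/[2]$. This coefficient
comes from the monomials $X^{j+2}Y^j$. Hence $Z$ is a power series in
$[2]^{-2}$ with nonnegative coefficients.
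\end{proof}

\begin{proposition}\label{prop:three}
For every odd $t$ we have $c_3(t)\ge7/16$.
\end{proposition}

\begin{proof}
Use $B=[3]=[2]^2-1\in(3,\infty)$ as the parameter. Then
\[
  \kappa=\frac{27(B+1)}{B^3},\qquad
  \rho(x_0)=\frac{16(B+1)}{B^3},\qquad
  \frac{d\tau}{dB}=\frac{2B+3}{3B(B+1)}.
\]
Since $x_+x_-=9/B^2$, the third root of the cubic $\rho(x)-\kappa$ is
$x_1=3(B+1)/B$. From $\rho'(1)=0$ we get $u_++u_-=1/(x_1-1)$, and hence
\[
  \Xi=\frac{(4B+9)x_0-3}{(1-x_0)(2B+3)}.
\]
We also have $y_0^2=3/(Bx_0)$, $x_--x_+=6[2]\sinh\lambda/B$ and
\[
  (x_+-x_0)(x_--x_0)(x_1-x_0)=\kappa-\rho(x_0)=\frac{11}{16}\,x_0(3-x_0)^2.
\]
With these values, \eqref{eq:Hdot} becomes
\[
  \frac{dH}{dB}\ge\Omega(B)\,
  \frac{(3-x_0)^2\bigl((4B+9)x_0-3\bigr)}{(B+1)^4}
  \ge\Omega(B)\,\frac{\zeta(B)}{(B+1)^4},
\]
where
\[
  \Omega(B)=\frac{11\,Z}{48\,(1-x_0)^3\bigl(3-Bx_0/(B+1)\bigr)},\qquad
  \zeta(B)=\frac{16(B+1)(4B+9)}{B^3}-27.
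\]

Both $x_0$ and $Bx_0/(B+1)=16/\bigl(B^2(3-x_0)^2\bigr)$ decrease with $B$. By
Lemma~\ref{lem:decay}, $\Omega$ is nonnegative and nonincreasing. The function
$\zeta$ decreases and has a single zero $B_*>3$. Hence
$\Omega(B)\zeta(B)\ge\Omega(B_*)\zeta(B)$ for all $B$. Finally,
\begin{align*}
  \int_3^\infty\frac{\zeta(B)\,dB}{(B+1)^4}
  &\ge16\int_3^\infty\Bigl(\frac{4B+2}{(B^2+B)^3}
       +\frac7{(B+\frac12)^6}\Bigr)dB-\frac9{64}\\
  &=\frac19+\frac{512}{12005}-\frac9{64}>0.
\end{align*}
So $\lim_{\lambda\to0}H\le\limsup_{\lambda\to\infty}H$, and
Lemma~\ref{lem:ends} gives $1-c_3(t)\le9/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bounds in the residue classes are Corollary~\ref{cor:lower}. Together
with Proposition~\ref{prop:three}, it shows for every $q\ge3$ that
\[
  c_q(t)\ge1-\Bigl(\frac q{q+1}\Bigr)^2=\frac{2q+1}{(q+1)^2}
  \qquad\text{if }t\equiv-1\pmod r.
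\]
Let $t$ be arbitrary. By \eqref{eq:carries}, $c_q(t)$ is the density of those
$n$ for which $n+t$ has at most $l=\lfloor s(t)/r\rfloor$ carries. Form $t'$ by
writing the digit $rl+r-1-s(t)$ above the leading digit of $t$. Then
$t'\equiv-1\pmod r$ and $\lfloor s(t')/r\rfloor=l$. Raising a digit cannot
remove a carry, so $c_q(t)\ge c_q(t')$. The lower bound therefore holds for all
$t$.

It remains to approach the bounds. Let $2\le m\le q$ and
\[
  t=q^{(m+1)j}-q^{mj}-\cdots-q^{2j}-q^j\equiv1-m\pmod r.
\]
Let $j\to\infty$. Outside a set of $n$ whose density tends to zero, the one
addition and the $m$ subtractions act on disjoint blocks of digits of $n$.
Hence $L_t$ converges in law to
\[
  m-1+r(G_0-G_1-\cdots-G_m),
\]
where the $G_i$ are independent copies of the geometric variable $G$ from
Lemma~\ref{lem:f}. This is positive exactly when $G_0\ge G_1+\cdots+G_m$.
Therefore
\[
  1-c_q(t)\longrightarrow\bigl(\mathbb E\,q^{-G}\bigr)^m
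  =\Bigl(\frac q{q+1}\Bigr)^m,
\]
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Besineau}
J.~B\'esineau, Ind\'ependance statistique d'ensembles li\'es \`a la fonction
``somme des chiffres'', \emph{Acta Arith.} 20 (1972), 401--416.

\bibitem{Cheng}
K.~Cheng, A first-exit proof of Cusick's sum-of-digits conjecture,
arXiv:2606.23398, 2026.

\bibitem{ChengEquality}
K.~Cheng, Deficit bounds and equality cases in the Tu--Deng problem,
arXiv:2608.22451, 2026.

\bibitem{Cusick}
T.~W.~Cusick, Proof of the Tu--Deng conjecture, arXiv:2608.14821, 2026.

\bibitem{BaseTwo}
\emph{Cusick's sum-of-digits inequality characterizes base two}, preprint,
arXiv:2612.12249, 2026.

\bibitem{DKS}
M.~Drmota, M.~Kauers and L.~Spiegelhofer, On a conjecture of Cusick concerning
the sum of digits of $n$ and $n+t$, \emph{SIAM J. Discrete Math.} 30 (2016),
621--649.

\bibitem{HJR}
Y.~Hosten, \'E.~Janvresse and T.~de la Rue, A central limit theorem for the
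variation of the sum of digits, \emph{Ann. Inst. Henri Poincar\'e Probab.
Stat.} 60 (2024).

\bibitem{JS}
K.~Jogdeo and S.~M.~Samuels, Monotone convergence of binomial probabilities and
a generalization of Ramanujan's equation, \emph{Ann. Math. Statist.} 39 (1968),
1191--1195.

\bibitem{LLX}
R.~Liu, H.~Luo and T.~Xie, A complete proof for Tu-Deng conjecture,
arXiv:2608.05187, 2026.

\bibitem{MS}
J.~F.~Morgenbesser and L.~Spiegelhofer, A reverse order property of correlation
measures of the sum-of-digits function, \emph{Integers} 12 (2012), A47.

\bibitem{SW}
L.~Spiegelhofer and M.~Wallner, The Tu--Deng conjecture holds almost surely,
\emph{Electron. J. Combin.} 26 (2019).

\bibitem{Tarlowski}
D.~Tar\l owski, On the sum-of-digits measures and Cusick's conjecture via
stopped random walks, arXiv:2605.08624, 2026.

\bibitem{TuDeng}
Z.~Tu and Y.~Deng, A conjecture about binary strings and its applications on
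constructing Boolean functions with optimal algebraic immunity, \emph{Des.
Codes Cryptogr.} 60 (2011), 1--14.

\end{thebibliography}

\end{document}
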